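\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bs}{\boldsymbol{\sigma}}
\newcommand{\DA}{D_{\mathbf{A}}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sps}[2]{\langle #1,#2\rangle}
\newcommand{\core}{C_0^\infty(\R^2,\C^2)}
\newcommand{\hilbert}{L^2(\R^2,\C^2)}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\rd}{\,\mathrm{d}}

\title[A short proof of confinement for Dirac particles]{A short proof of
the sharp confinement criterion for two-dimensional Dirac particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mehringer and Stockmeyer proved that the planar massless Dirac operator
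with magnetic field $B$ and a slowly varying, divergent electric potential
$V$ has compact resolvent if $\limsup V^2/(2|B|)<1$ at infinity. We derive
this theorem from two integrations by parts and Rellich's theorem, by
comparing the two components of a spinor with each other. The method also
shows that no derivative of $V$ is needed when $B$ varies slowly on the
scale of the magnetic length.
\end{abstract}

\maketitle

\section{Introduction}

Charge carriers of low energy in graphene are modelled by a massless Dirac
operator in the plane \cite{CastroNeto}. Electrostatic walls do not trap
such particles, which makes it natural to add a magnetic field. Let $\DA$
be the Dirac operator with a field $B$ that tends to infinity. Its spectrum
is discrete except for the eigenvalue zero, which is infinitely degenerate
(see \cite[Section 3]{MS}). A divergent electric potential $V$ can lift
this degeneracy, but if it is too strong it creates essential spectrum of
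its own.

Suzuki \cite{Suzuki} showed that $H=\DA+V$ has discrete spectrum when $V$
varies slowly and $V^2/|B|$ is small enough at infinity. Mehringer and
Stockmeyer \cite[Theorem 1]{MS} (see also \cite{Thesis}) obtained the same
conclusion under the condition
\begin{equation}\label{threshold}
  \limsup_{|\bx|\to\infty}\frac{V^2(\bx)}{2|B(\bx)|}<1;
\end{equation}
according to their Remark 1, Suzuki's result has $1/4$ on the right-hand
side. They also showed that the constant $1$ is optimal. For instance, if
$B=B_0|\bx|^{s}$ and $V=V_0|\bx|^{s/2}$ with $B_0,V_0,s>0$, then the
spectrum is discrete for $V_0^2<2B_0$, whereas $0\in\sigma_{\rm ess}(H)$
for $V_0^2=2B_0$. Related criteria, in which a growing mass term takes the
place of $B$, are given in \cite{Yamada,CG}.

The discreteness proof in \cite{MS} starts by changing both fields on a
compact set, so that $\DA$ has a large gap on either side of zero. Spinors
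are then split along $\ker\DA$ and its orthogonal complement. The resulting
errors are commutators of $V^{-1}$ with the projection onto $\ker\DA$ and
with $\operatorname{sgn}(\DA)$, which are estimated by resolvent integrals.
The same scheme was later applied to Pauli operators \cite{Pauli}. We know
of no other earlier proof that reaches the constant $1$.

The purpose of this note is to give a proof that needs none of these
constructions. The idea is visible for constant fields with $0<V^2<2B$. For
$\psi=(u,v)^{\rm T}$ the equation $H\psi=0$ reads
\[
  d^*v=-Vu,\qquad du=-Vv,
\]
where $d$ is a first-order operator with $dd^*-d^*d=2B$. The relation
$\sps{u}{d^*v}=\sps{du}{v}$ gives $\|u\|=\|v\|$. Hence
\[
  2B\|v\|^2\le\|d^*v\|^2=V^2\|u\|^2=V^2\|v\|^2,
\]
and $\psi=0$. No lower bound on $\|du\|$ has been used, so the zero modes
of $\DA$ play no role. We repeat this computation for variable fields and
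an arbitrary test function $\psi$, keeping the error terms.

\medskip
\noindent{\it Plan of the paper.} Section \ref{results} contains the
statements. The two integrations by parts are carried out in Sections
\ref{susy} and \ref{useful}, and Section \ref{proof1} combines them to
prove the theorem of Mehringer and Stockmeyer. Section \ref{proof2}, which
is not needed for that theorem, treats rough potentials. The appendix
supplies the standard compactness argument.

\section{Main results}\label{results}

Throughout, $V\in C(\R^2,\R)$, $\bA=(A_1,A_2)\in C^1(\R^2,\R^2)$, and
$B=\partial_1A_2-\partial_2A_1$. With $\pi_j=-\ri\partial_j-A_j$ we
introduce the differential expressions $d=\pi_1+\ri\pi_2$ and
$d^*=\pi_1-\ri\pi_2$. In terms of the Pauli matrices
$\bs=(\sigma_1,\sigma_2)$,
\[
  \DA=\bs\cdot(-\ri\nabla-\bA)=\begin{pmatrix}0&d^*\\ d&0\end{pmatrix},
  \qquad H=\DA+V.
\]
As operators in $\hilbert$, both are essentially self-adjoint on $\core$
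\cite{Chernoff}, and the same letters stand for their closures. This is the
setting of \cite{MS}.

\begin{theorem}\label{thm1}
Suppose that $V\in C^1(\R^2,\R)$ and that
\begin{align}
  &\lim_{|\bx|\to\infty}|V(\bx)|=\infty,\label{t1}\\
  &\limsup_{|\bx|\to\infty}\frac{|\nabla V(\bx)|}{|V(\bx)|}<\infty,\label{t2}\\
  &\limsup_{|\bx|\to\infty}\frac{V^2(\bx)}{2|B(\bx)|}<1.\label{t3}
\end{align}
Then $H$ has compact resolvent, and so $\sigma_{\rm ess}(H)=\emptyset$.
\end{theorem}

\begin{remark}
Theorem 1 of \cite{MS} is the special case in which the upper limit in
\eqref{t2} is zero. The complementary results of \cite{MS}, which produce
essential spectrum when \eqref{t3} fails, are neither used nor reproved
here.
\end{remark}

\begin{remark}
As in \cite{Suzuki,MS}, compactness is deduced from a bound on $\|V\psi\|$
by the graph norm of $H$. Our contribution is the derivation of this bound
in Section \ref{proof1}. The three lemmas below are of a standard kind, and
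we include their proofs.
\end{remark}

A variant of the argument moves the gradient condition from $V$ to a
majorant of $|V|$.

\begin{theorem}\label{thm2}
Let $V$ be continuous and satisfy \eqref{t1}. Suppose that $|V|\le W$
outside a compact set, where $W\in C^1(\R^2,\R)$ obeys
\begin{equation}\label{w}
  \limsup_{|\bx|\to\infty}\frac{W^2(\bx)}{2|B(\bx)|}<1,\qquad
  \lim_{|\bx|\to\infty}\frac{|\nabla W(\bx)|}{W(\bx)\sqrt{|B(\bx)|}}=0.
\end{equation}
Then $H$ has compact resolvent.
\end{theorem}

\begin{corollary}\label{cor}
Let $B$ be of class $C^1$ outside a compact set, with
$|\nabla B|=o(|B|^{3/2})$ at infinity. Then $H$ has compact resolvent for
every continuous $V$ satisfying \eqref{t1} and \eqref{t3}.
\end{corollary}

\begin{proof}
Take $\theta\in(0,1)$ with $\theta^2$ larger than the upper limit in
\eqref{t3}, and apply Theorem \ref{thm2} with a function
$W\in C^1(\R^2,\R)$ that equals $\theta\sqrt{2|B|}$ for large $|\bx|$.
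\end{proof}

\begin{example}
Let $B=B_0|\bx|^s$ with $B_0,s>0$. By Corollary \ref{cor} the spectrum of
$H$ is discrete for every continuous $V$ with $|V|\to\infty$ and
$\limsup V^2/|\bx|^{s}<2B_0$, however fast $V$ oscillates.
\end{example}

\section{Supersymmetry and the Landau bound}\label{susy}

The magnetic field enters only through the following classical
inequalities (see, e.g., \cite{Thaller}). Bounds of this type were already
used to prove discreteness of spectrum by Avron, Herbst and Simon
\cite{AHS}.

\begin{lemma}\label{landau}
For every $w\in C_0^1(\R^2,\C)$,
\[
  \int 2B|w|^2\rd\bx\le\|d^*w\|^2,\qquad
  -\int 2B|w|^2\rd\bx\le\|dw\|^2 .
\]
\end{lemma}

\begin{proof}
For $w\in C_0^\infty(\R^2,\C)$ we have
$(dd^*-d^*d)w=-2\ri[\pi_1,\pi_2]w=2Bw$. Integration by parts gives
\[
  \|d^*w\|^2-\|dw\|^2=\int 2B|w|^2\rd\bx .
\]
This identity extends to $C_0^1$ by mollification and implies both claims.
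\end{proof}

\section{A comparison of the spinor components}\label{useful}

For $\psi=(u,v)^{\rm T}\in\core$ we write $H\psi=(f,g)^{\rm T}$, that is,
\begin{equation}\label{system}
  f=Vu+d^*v,\qquad g=du+Vv.
\end{equation}
We test these equations against $hu$ and $-hv$ for a real weight $h$. For
$h=1$ this is the familiar virial-type use of the fact that
$\sigma_3=\operatorname{diag}(1,-1)$ anticommutes with $\DA$.

\begin{lemma}\label{balance}
For every $h\in C^1(\R^2,\R)$ and $\psi\in\core$,
\[
  \Big|\int hV\big(|u|^2-|v|^2\big)\rd\bx\Big|
  \le\|hu\|\,\|f\|+\|hv\|\,\|g\|+\int|\nabla h|\,|u|\,|v|\rd\bx .
\]
\end{lemma}

\begin{proof}
Integrating by parts, we find
\[
  \sps{hu}{d^*v}=\sps{d(hu)}{v}
  =\sps{du}{hv}+\sps{(\partial_2h-\ri\partial_1h)u}{v}.
\]
Together with \eqref{system} this yields
\[
  \sps{hu}{f}-\sps{g}{hv}
  =\int hV\big(|u|^2-|v|^2\big)\rd\bx
   +\sps{(\partial_2h-\ri\partial_1h)u}{v}.
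\]
Since $|\partial_2h-\ri\partial_1h|=|\nabla h|$, the Cauchy--Schwarz
inequality gives the claim.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{proof1}

Let
\begin{equation}\label{ball}
  \cS=\big\{\psi\in\core:\ \|H\psi\|^2+\|\psi\|^2\le1\big\}.
\end{equation}
Since $|V|\to\infty$, it is enough to bound $\|V\psi\|$ uniformly on $\cS$
(Lemma \ref{compact} in the appendix).

By \eqref{t1} and \eqref{t3} we have $|B|\to\infty$. The exterior of a disc
is connected, so $B$ has a fixed sign near infinity. We take this sign to
be positive. The other case follows by exchanging $(u,f,d,B)$ with
$(v,g,d^*,-B)$, which leaves \eqref{system} and the statements of Lemmas
\ref{landau} and \ref{balance} unchanged.

\begin{proof}[Proof of Theorem \ref{thm1}]
By \eqref{t2}, \eqref{t3} and the continuity of $V$, $\nabla V$ and $B$,
there are $\theta\in(0,1)$ and $C\ge1$ such that
\[
  V^2\le 2\theta^2B+C^2,\qquad|\nabla V|\le C(1+|V|)\qquad\text{on }\R^2 .
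\]
Let $\psi=(u,v)^{\rm T}\in\cS$, so that $u,v,f,g$ all have norm at most
$1$. Put
\[
  a=\|Vu\|,\qquad b=\|Vv\|.
\]
These numbers are finite because $\psi$ has compact support.

Lemma \ref{landau} gives $b^2\le\theta^2\|d^*v\|^2+C^2$. Since
$d^*v=f-Vu$, we have $\|d^*v\|\le1+a$, and therefore
\begin{equation}\label{first}
  b\le\theta a+2C .
\end{equation}
Lemma \ref{balance} with $h=V$ gives
\[
  a^2-b^2\le a+b+C(1+b)\le 2C(1+a+b).
\]
If $a\ge1$, the right-hand side is at most $4C(a+b)$, and division by $a+b$
yields
\begin{equation}\label{second}
  a\le b+4C .
\end{equation}
If $a<1$, then \eqref{second} is trivial. From \eqref{first} and
\eqref{second} we conclude that $a,b\le 6C/(1-\theta)$. Thus $\|V\psi\|$ is
bounded on $\cS$.
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{proof2}

We now use Lemma \ref{balance} with $h=1$, so that $V$ is never
differentiated, and insert a weight in Lemma \ref{landau} instead.

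Again $|B|\to\infty$, and as in Section \ref{proof1} we may take $B$
positive near infinity. The potential also has a fixed sign near infinity,
and since $\sigma_3(\DA+V)\sigma_3=-(\DA-V)$ we may suppose that
$V\to+\infty$. Adding a constant to $V$ does not affect the conclusion.
Adding a constant to $W$ does not affect \eqref{w}, because $W\to\infty$.
We can therefore arrange that $1\le V\le W$ on all of $\R^2$.

\begin{proof}[Proof of Theorem \ref{thm2}]
Put $\beta=\sqrt{2|B|}$. Choose $\theta\in(0,1)$ with
$\limsup W/\beta<\theta$, and let $\varepsilon=(1-\theta)/2$. For some
$C\ge1$ we have
\[
  \beta^2\le2B+C^2,\qquad W\le\theta\beta+C,\qquad
  \frac{|\nabla W|}{2W}\le\varepsilon\beta+C\qquad\text{on }\R^2 .
\]
Given $\psi=(u,v)^{\rm T}\in\cS$, the function $w=W^{-1/2}v$ belongs to
$C_0^1$ and $\|w\|\le1$. Set
\[
  a=\|V^{1/2}u\|,\qquad b=\|V^{1/2}v\|,\qquad y=\|\beta w\|.
\]
Lemma \ref{balance} with $h=1$ gives $a^2-b^2\le\|\psi\|\,\|H\psi\|\le1$.
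From this and from $V\le W$ we get
\begin{equation}\label{ab}
  a\le b+1,\qquad b\le\|Ww\|\le\theta y+C .
\end{equation}
By \eqref{system} and the product rule we have, pointwise,
\[
  |d^*w|\le W^{-1/2}|f-Vu|+\frac{|\nabla W|}{2W}\,|w|
  \le|f|+V^{1/2}|u|+(\varepsilon\beta+C)|w| .
\]
Lemma \ref{landau} and \eqref{ab} now imply
\[
  y\le\|d^*w\|+C\le1+a+\varepsilon y+2C\le(\theta+\varepsilon)y+5C .
\]
Hence $y\le5C/\varepsilon$. By \eqref{ab}, $\|V^{1/2}\psi\|$ is bounded on
$\cS$, and Lemma \ref{compact} applies.
\end{proof}

\appendix
\section{A compactness criterion}

\begin{lemma}\label{compact}
Let $\cS$ be the set \eqref{ball}, and let $\rho\in C(\R^2,\R)$ satisfy
$|\rho(\bx)|\to\infty$ as $|\bx|\to\infty$. If
$M=\sup_{\psi\in\cS}\|\rho\psi\|$ is finite, then $(H+\ri)^{-1}$ is
compact.
\end{lemma}

\begin{proof}
Since $\core$ is a core for $H$ and
$\|(H+\ri)\psi\|^2=\|H\psi\|^2+\|\psi\|^2$, the operator $(H+\ri)^{-1}$
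maps the unit ball of $\hilbert$ into the closure of $\cS$. We show that
$\cS$ is totally bounded.

Given $\delta>0$, choose $\chi\in C_0^\infty(\R^2,[0,1])$ equal to $1$ on
the compact set $\{|\rho|\le1/\delta\}$. Then
$\|\psi-\chi\psi\|\le\delta M$ for all $\psi\in\cS$. Moreover, because
$(\bs\cdot\nabla)^2=\Delta$,
\[
  \|\nabla(\chi\psi)\|=\|\bs\cdot\nabla(\chi\psi)\|
  =\big\|\chi H\psi+(\chi\,\bs\cdot\bA-\chi V-\ri\,\bs\cdot\nabla\chi)\psi\big\| .
\]
The matrix in parentheses is continuous with compact support. So $\chi\cS$
is a bounded subset of the Sobolev space $H^1(\R^2,\C^2)$, and its elements
are supported in a fixed disc. By Rellich's theorem such a set is totally
bounded in $\hilbert$. As $\delta$ was arbitrary, so is $\cS$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHS}
J.~Avron, I.~Herbst and B.~Simon,
\emph{Schr\"odinger operators with magnetic fields. I. General
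interactions}, Duke Math. J. \textbf{45} (1978), 847--883.

\bibitem{CastroNeto}
A.~H. Castro Neto, F.~Guinea, N.~M.~R. Peres, K.~S. Novoselov and
A.~K. Geim, \emph{The electronic properties of graphene},
Rev. Mod. Phys. \textbf{81} (2009), 109--162.

\bibitem{CG}
N.~Charalambous and N.~Gro{\ss}e,
\emph{A note on the spectrum of magnetic Dirac operators},
SIGMA \textbf{19} (2023), 102, 12 pp.

\bibitem{Chernoff}
P.~R. Chernoff,
\emph{Schr\"odinger and Dirac operators with singular potentials and
hyperbolic equations}, Pacific J. Math. \textbf{72} (1977), 361--382.

\bibitem{Pauli}
J.~Mehringer,
\emph{On the essential spectrum of two-dimensional Pauli operators with
repulsive potentials}, arXiv:1405.6764.

\bibitem{Thesis}
J.~Mehringer,
\emph{Spectral and dynamical properties of certain quantum Hamiltonians in
dimension two}, Dissertation, Ludwig-Maximilians-Universit\"at M\"unchen,
2015.

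\bibitem{MS}
J.~Mehringer and E.~Stockmeyer,
\emph{Confinement-deconfinement transitions for two-dimensional Dirac
particles}, J. Funct. Anal. \textbf{266} (2014), 2225--2250. Numbering
refers to arXiv:1210.5158.

\bibitem{Suzuki}
N.~Suzuki,
\emph{Discrete spectrum of electromagnetic Dirac operators},
Proc. Amer. Math. Soc. \textbf{128} (2000), 819--825.

\bibitem{Thaller}
B.~Thaller, \emph{The Dirac Equation}, Springer, Berlin, 1992.

\bibitem{Yamada}
O.~Yamada,
\emph{On the spectrum of Dirac operators with the unbounded potential at
infinity}, Hokkaido Math. J. \textbf{26} (1997), 439--449.

\end{thebibliography}

\end{document}
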